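\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\HH}{\mathcal H}
\newcommand{\BHH}{\overline{\mathcal H}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dv}{\operatorname{div}}

\title[Subvarieties of the Hodge bundle]{Subvarieties of the Hodge bundle and the isoperiodic dynamics}
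\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large a subvariety of the projectivized Hodge bundle can be if its tautological line bundle is pseudo-effective. In genus $g$ the maximal dimension is $2g-2$. For $g\geq 3$ it is attained exactly by the orbit closures of torus coverings, which we characterize by the vanishing of one intersection number. Through a Hodge generic curve the dimension is at most $g$. The same method determines which rays of polynomial weights carry Teichm\"uller modular forms, on every generically finite cover of the moduli space of curves of genus $g\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the Hodge bundle over the moduli space $\BM_g$ of stable complex curves of genus $g\geq 2$. Let $\PP\BHH$ be the bundle of lines in $E$, and $\PP\HH$ its restriction to $\MM_g$. A point of $\PP\HH$ is a smooth curve $X$ with an abelian differential $\omega$, given up to scale. The lines $\bbC\omega$ form the tautological subbundle $\OO(-1)\subset E$, whose first Chern class we call $\eta$. We write $\lambda_i=c_i(E)$.

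The group $\GL_2^+(\RR)$ acts on abelian differentials, and its orbit closures are algebraic varieties \cite{EMM, Filip}. It is natural to try to recognize them by means of intersection theory. For Teichm\"uller curves M\"oller did so, by showing that they are the curves on which a line subbundle of $E$ attains the Arakelov bound for its degree \cite{Moeller}. In the other direction, Chen used Teichm\"uller curves to locate divisors on the boundary of the pseudo-effective cones of $\PP\BHH$ and $\BM_{g,n}$ \cite{Chen}. See \cite{Gheorghita, GK} for later work on effective divisors in $\PP\BHH$. The positivity of $\eta$ also enters the study of complete subvarieties of strata, on which it is ample. We refer to \cite{ChenYu, Mullane} for that problem.

In this paper we ask on which subvarieties of $\PP\BHH$ the class $\eta$ can be pseudo-effective. There are plenty of such curves, because $E$ is nef. In higher dimension one would like to decide, for example, whether $E$ acquires a nonzero section on some ramified cover of $\BM_g$. Restricting to a general curve does not decide this, since an ample bundle on a curve acquires sections after a base change.

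In Section~\ref{sec:divisors} we show that on a subvariety of dimension $d>g$, with an ample class $A$,
$$ \eta\cdot\lambda_g\cdot A^{d-g-1}\leq 0. $$
Equality is forced if $\eta$ is pseudo-effective, and most of our work concerns that case. We turn the equality into a pointwise condition on a curvature form, as Keel and Sadun did for $\lambda_g$ in their proof of Oort's conjecture \cite{KS}. We then complexify the condition and move one set of variables by the monodromy group. The outcome is a statement about products of abelian differentials on a single curve (Proposition~\ref{prop:key}).

In Section~\ref{sec:bounds} we deduce that if a family of curves has more than $2g-2$ moduli, then no symmetric power of its Hodge bundle contains a pseudo-effective line bundle (Theorem~\ref{thm:bound}). For Hodge generic families, more than $g$ moduli suffice (Theorem~\ref{thm:generic}). In Section~\ref{sec:torus} we show that the bound $2g-2$ is sharp, and that for $g\geq3$ the subvarieties of $\PP\HH$ attaining it are exactly the loci of torus coverings (Theorems~\ref{thm:numerical} and~\ref{thm:main}). The last step uses the classification of leaf closures of the isoperiodic foliation by Calsamiglia, Deroin and Francaviglia \cite{CDF}. The closest earlier result known to us is that of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}, who found the same bound for families of Jacobians with nontrivial endomorphisms. Our hypothesis is only numerical, and the elliptic factor is part of the conclusion.

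In Section~\ref{sec:forms} we consider Teichm\"uller modular forms, that is, sections of Schur functors $S_\rho E$. For $g\geq 3$ and a partition $\rho\neq0$, we prove that some multiple of $\rho$ is the weight of a nonzero form if and only if $\rho$ has at least three parts. The answer is the same on every generically finite cover of $\BM_g$ (Theorem~\ref{thm:weights}).

We do not know whether the bound in the Hodge generic case is sharp, and our results do not decide whether strata contain complete curves.

\section{Divisors on the dual Hodge bundle}
\label{sec:divisors}

Throughout, a \emph{family} is a family of stable curves of genus $g\geq 2$ over a smooth irreducible projective variety $B$ of dimension $d$, such that the general fiber is smooth and $B\to\BM_g$ is generically finite onto its image. We again write $E$ for its Hodge bundle. We denote by $B^\circ$ a dense Zariski open subset over which the fibers $X_b$ are smooth, and we shrink it when convenient.

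Let us first fix the notation from Hodge theory. For $b\in B^\circ$ we have $H=H^1(X_b,\bbC)=E_b\oplus\overline{E}_b$. We regard $H$ as constant on the universal cover $\widetilde B$ of $B^\circ$. The intersection pairing $\langle\ ,\ \rangle$ identifies
$$ E_b^\vee=H/E_b=\overline E_b. $$
A tangent vector $u\in T_bB$ gives the derivative $\theta_u\colon E_b\to\overline E_b$ of the period map, which we extend by zero on $\overline E_b$. A quadratic differential $q$ on $X_b$ gives a covector $[q]\in T_b^*B$, normalized so that
$$ \langle\theta_u\alpha,\beta\rangle=[\alpha\beta](u),\qquad \alpha,\beta\in E_b. $$

Let $G\subset\Sp(H)$ be the identity component of the Zariski closure of the monodromy group. It is a normal subgroup of the generic Mumford--Tate group, and the Lagrangians $E_b$, $b\in\widetilde B$, lie in a single $G$-orbit, see \cite{Andre} and \cite[Chapter III.A]{GGK}. Hence its Lie algebra is stable under complex conjugation and has a Hodge decomposition
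$$ \fg=\fg^{-1,1}\oplus\fg^{0,0}\oplus\fg^{1,-1} $$
at each $b$, with $\theta_u\in\fg^{-1,1}$ and $\overline{\theta_u}\in\fg^{1,-1}$. Elements of $\fg^{1,-1}$ map $\overline E_b$ to $E_b$ and kill $E_b$. Let $G_b$ be the connected algebraic subgroup with Lie algebra $\fg^{0,0}$. It preserves both $E_b$ and $\overline E_b$.

Let $\pi\colon Y_1\to B$ be the bundle of lines in $E^\vee$ and let $\xi=c_1(\OO(1))$, so that $\pi_*\OO(m)=\Sym^mE$. Let $Y_2=Y_1\times_BY_1$, with the classes $\xi_1,\xi_2$. On $Y_1$ we also write $\xi_1=\xi$. These classes are nef, because $E$ is nef \cite{Kollar}. To treat $r=1$ and $r=2$ together, put
$$ e_1=g,\qquad e_2=2g-1,\qquad \nu_r=r(g-1)+e_r. $$

\begin{lemma}
\label{lem:vanishing}
We have $\pi_*\xi^{2g-1}=\lambda_g$. Every class $\zeta=\sum a_i\xi_i$ on $Y_r$ satisfies $\zeta^{\nu_r+1}=0$ in rational cohomology.
\end{lemma}

\begin{proof}
Mumford's relation $c(E)c(E^\vee)=1$ \cite{Mumford} gives $\pi_*\xi^{g-1+i}=\lambda_i$ for all $i\geq0$, and also $\lambda_g^2=0$. A class on $Y_r$ vanishes if its products with all monomials in the $\xi_i$ push forward to zero. Therefore $\xi^{2g}=0$ and $\xi_1^{2g-1}\xi_2^{2g-1}=0$. Since $\nu_1+1=2g$ and $\nu_2+1=4g-2$, the lemma follows.
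\end{proof}

Suppose that $d>e_r$, or equivalently $\dim Y_r>\nu_r$. We call an irreducible divisor $D\subset Y_r$ \emph{null} if it dominates $B$ and
$$ \zeta^{\nu_r}\cdot A_Y^{d-e_r-1}\cdot D=0 $$
for some ample class $A_Y$ on $Y_r$ and some $\zeta=\sum a_i\xi_i$ with positive integers $a_i$.

\begin{proposition}
\label{prop:inequality}
Let $L$ be a line bundle and $A$ an ample class on $B$.
\begin{enumerate}
\item Suppose $d>g$ and there is a nonzero map $L\to\Sym^mE$ with $m\geq1$. Then
$$ c_1(L)\cdot\lambda_g\cdot A^{d-g-1}\leq0, $$
with equality if $L$ is pseudo-effective. In the case of equality, the divisor in $Y_1$ defined by the map has a null component.
\item Suppose $d\geq 2g$, $L$ is pseudo-effective, and there is a nonzero map $L\to\Sym^{a_1}E\otimes\Sym^{a_2}E$ with $a_1,a_2\geq1$. Then $Y_2$ contains a null divisor.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases the map defines an effective divisor $D_0\subset Y_r$ of class $\zeta-c_1(L)$, where $\zeta=m\xi$ or $\zeta=a_1\xi_1+a_2\xi_2$. Some component of $D_0$ dominates $B$. For $A_Y$ ample, Lemma~\ref{lem:vanishing} gives
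$$ 0\leq\zeta^{\nu_r}\cdot A_Y^{d-e_r-1}\cdot D_0=-\zeta^{\nu_r}\cdot A_Y^{d-e_r-1}\cdot c_1(L). $$
If $L$ is pseudo-effective, the right side is nonpositive, hence zero. When it is zero, each component of $D_0$ contributes zero. For $r=1$ take the ample class $A_Y=\xi+\pi^*A$. As $\xi^{2g}=0$, the right side equals $-m^{2g-1}c_1(L)\cdot\lambda_g\cdot A^{d-g-1}$.
\end{proof}

Next we pass from intersection numbers to curvature. A point of $Y_r$ over $b\in B^\circ$ is represented by $\bar\alpha=(\bar\alpha_1,\ldots,\bar\alpha_r)$, with nonzero $\alpha_i\in E_b$. Define
$$ I(\alpha)=[\alpha_1E_b+\cdots+\alpha_rE_b]\subset T_b^*B. $$
Its dimension is at most $e_r$, since for $r=2$ the product $\alpha_1\alpha_2$ lies in both summands. We call $\alpha$ \emph{regular} if $\dim I(\alpha)=e_r$.

The Hodge metric represents $\zeta=\sum a_i\xi_i$, $a_i>0$, by a form $\Omega$ over $B^\circ$. By Griffiths' curvature formula \cite{Griffiths}, $\Omega$ is the orthogonal sum of a positive definite form on the fiber and the form
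$$ u\longmapsto\sum_i a_i\frac{\|\theta_u\alpha_i\|^2}{\|\alpha_i\|^2} $$
on the horizontal space, up to a positive constant. The horizontal lift of $u$ at $\bar\alpha$ is obtained by keeping the vectors $\bar\alpha_i\in H$ constant. Thus $\Omega$ is semipositive of rank $r(g-1)+\dim I(\alpha)$, and its kernel consists of the horizontal lifts of the vectors annihilated by $I(\alpha)$. The Hodge norm on $E$ is locally bounded below across $B\setminus B^\circ$, so the dual norm is locally bounded above. Hence the metric extends over $Y_r$ with plurisubharmonic weights.

\begin{lemma}
\label{lem:rank}
Let $M$ be a nef line bundle on a projective manifold $Y$. Suppose $M$ has a metric with plurisubharmonic weights that is smooth, with curvature $\Omega$, on a Zariski open set $Y^\circ$. Let $D\subset Y$ be an irreducible subvariety of dimension $k$ and let $A_Y$ be ample. If $\Omega|_D$ has rank at least $j$ at a smooth point of $D\cap Y^\circ$, then $M^i\cdot A_Y^{k-i}\cdot D>0$ for some $i\geq j$.
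\end{lemma}

\begin{proof}
Let $\Omega'$ be a K\"ahler form in the class $A_Y$. The volume of a line bundle is at least the mass of the top power of the absolutely continuous part of any positive current in its class \cite[Theorem 1.2]{Boucksom}. Apply this on a resolution of $D$. For rational $\epsilon>0$ we obtain
$$ (M+\epsilon A_Y)^k\cdot D\geq\int_{D\cap Y^\circ}(\Omega+\epsilon\Omega')^k\geq c\,\epsilon^{k-j} $$
with $c>0$ independent of $\epsilon$. Now expand the left side and let $\epsilon\to0$.
\end{proof}

Let $D\subset Y_r$ be a null divisor. Shrink $B^\circ$ so that the fibers of $D$ are reduced hypersurfaces whose irreducible components form a finite covering space of $B^\circ$. Locally on $B^\circ$ the divisor is defined by a squarefree multihomogeneous polynomial on $(H/E_b)^r$. We view it as a holomorphic function $p(b,c)$ of $b$ and $c\in H^r$. Write $dp(b,c)\in T_b^*B$ for its derivative in $b$ with $c$ fixed. Define the \emph{gradient} $(\omega_1,\ldots,\omega_r)\in E_b^r$ of $p$ at $c$ by requiring that the derivative of $p$ in $c_i$ be $\langle\,\cdot\,,\omega_i\rangle$. Along a path $b(t)$ with tangent vector $u$, a fixed $\varphi\in E_b$ is congruent to $-t\theta_u\varphi+O(t^2)$ modulo $E_{b(t)}$. Therefore
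\begin{equation}
\label{eq:shift}
dp(b,c+\varphi)=dp(b,c)-\sum_i[\omega_i\varphi_i],\qquad \varphi\in E_b^r.
\end{equation}

\begin{proposition}
\label{prop:key}
Let $D\subset Y_r$ be null and $b\in B^\circ$. Let $C$ be an irreducible component of the hypersurface $\{\gamma\in E_b^r: p(b,\bar\gamma)=0\}$. Suppose that $\alpha\in G_b\cdot C$ is regular. Then for all $\gamma\in C$ and $T\in\fg^{1,-1}$ we have
$$ dp(b,\bar\gamma+T\bar\gamma)\in I(\alpha). $$
In particular, if $(\omega_i)$ is the gradient of $p$ at $\bar\gamma$, then $\sum_i[\omega_i\cdot T\bar\gamma_i]\in I(\alpha)$.
\end{proposition}

\begin{proof}
Consider the condition
\begin{equation}
\label{eq:minors}
\dim\big(I(\alpha)+\bbC\, dp(b,c)\big)\leq e_r
\end{equation}
on triples $(b,\alpha,c)$ with $\alpha\in E_b^r$ and $p(b,c)=0$. It is given by the vanishing of holomorphic minors. We verify it on larger and larger sets.

First let $c=\bar\alpha$. By continuity we may assume that $\bar\alpha$ represents a smooth point of the fiber of $D$. If $\alpha$ is not regular there is nothing to prove. Otherwise $\Omega$ has rank $\nu_r$ at this point. By Lemmas~\ref{lem:vanishing} and~\ref{lem:rank} its restriction to $D$ has smaller rank. A semipositive Hermitian form drops rank on a hyperplane only if the hyperplane contains its kernel. Hence $dp(b,\bar\alpha)$ vanishes on the annihilator of $I(\alpha)$, which gives \eqref{eq:minors}.

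Now we complexify. Let $\CC$ be the irreducible component of the cone over $D$ in $(E^\vee)^r|_{\widetilde B}$ whose fiber over the given point is $\overline C$. Take two points $(b,e)$ and $(b',e')$ of $\CC$. The form $i\langle x,\bar x\rangle$ is positive on $E_b$ and negative on $\overline E_{b'}$, so $H=E_b\oplus\overline E_{b'}$. Thus there are unique vectors
$$ c\in\overline E_{b'}^{\,r},\quad c\equiv e \bmod E_b^r,\qquad\quad \alpha\in E_b^r,\quad \alpha\equiv\overline{e'}\bmod\overline E_{b'}^{\,r}. $$
They are holomorphic in $(b,e)$ and antiholomorphic in $(b',e')$. So \eqref{eq:minors} defines a closed analytic subset of the product of $\CC$ with its complex conjugate. It contains the diagonal by the previous paragraph. The diagonal is maximally totally real along the smooth locus, and the product is irreducible. Therefore \eqref{eq:minors} holds for all pairs of points of $\CC$.

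Finally fix $b$ and $\beta,\gamma\in C$. A subgroup of finite index in the deck group preserves $\CC$. For an element of this subgroup with monodromy $h$, take $e=\bar\gamma$ and let $(b',e')$ be the translate of $(b,\bar\beta)$. Since $h$ is real, the corresponding vectors are determined by
$$ c\in h\overline E_b^{\,r},\quad c\equiv\bar\gamma\bmod E_b^r,\qquad\quad \alpha\in E_b^r,\quad\alpha\equiv h\beta\bmod h\overline E_b^{\,r}. $$
These formulas define regular functions of $h$ on the open subset of $\Sp(H)$ where $h\overline E_b\cap E_b=0$. By Zariski density, \eqref{eq:minors} holds for all $h\in G$ in this open subset. Take $h=\exp(T)k$ with $k\in G_b$. Then $\alpha=k\beta$ and $c=\bar\gamma+T\bar\gamma$, which proves the first assertion. The second follows from \eqref{eq:shift} by subtracting the case $T=0$.
\end{proof}

\section{Families with a pseudo-effective subbundle}
\label{sec:bounds}

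Fix a general point $b\in B$ and write $X=X_b$. Let $E_b\cdot E_b\subset H^0(X,K^2)$ be the span of the products of abelian differentials. By Noether's theorem it is all of $H^0(X,K^2)$ if $X$ is not hyperelliptic, and otherwise it has dimension $2g-1$. By Torelli's theorem the period map of $B$ is an immersion at $b$, so $E_b\cdot E_b\to T_b^*B$ is onto. Let $N$ be its kernel. Then
\begin{equation}
\label{eq:N}
\dim N=\begin{cases}3g-3-d&\text{if $X$ is not hyperelliptic,}\\ 2g-1-d&\text{if $X$ is hyperelliptic.}\end{cases}
\end{equation}
A nonzero $\alpha\in E_b$ is regular if and only if $\alpha E_b\cap N=0$.

\begin{lemma}
\label{lem:products}
Let $U\subset H^0(X,K^2)$ be a subspace. The lines $\bbC\alpha$ with $\alpha E_b\cap U\neq0$ form a closed subset of $\PP E_b$ of dimension at most $\dim U-1$.
\end{lemma}

\begin{proof}
The divisor of a nonzero quadratic differential has finitely many effective subdivisors. Hence the closed set of pairs $(\bbC\alpha,\bbC q)\in\PP E_b\times\PP U$ with $q\in\alpha E_b$ is finite over $\PP U$.
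\end{proof}

\begin{theorem}
\label{thm:bound}
Consider a family with $d\geq2g-1$. If $L\to\Sym^mE$ is a nonzero map from a line bundle, with $m\geq 1$, then
$$ c_1(L)\cdot\lambda_g\cdot A^{d-g-1}<0 $$
for every ample class $A$. In particular $L$ is not pseudo-effective, and $H^0(B,\Sym^mE)=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:inequality} it suffices to show that $Y_1$ has no null divisor. Suppose it has one, and let $C\subset E_b$ be as in Proposition~\ref{prop:key}. By \eqref{eq:N} we have $\dim N\leq g-2$. Since $\PP C$ has dimension $g-2$, Lemma~\ref{lem:products} shows that a general $\gamma\in C$ is regular. Fix such a $\gamma$, for which moreover the gradient $\omega$ of $p$ at $\bar\gamma$ is nonzero. Regularity means that the vectors $\theta_u\gamma$ fill $\overline E_b$. Taking $T=\overline{\theta_u}$ in Proposition~\ref{prop:key}, we obtain
\begin{equation}
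\label{eq:inclusion}
\omega E_b\subset\alpha E_b+N\qquad\text{for every regular }\alpha\in C.
\end{equation}

If $X$ is hyperelliptic, then $N=0$. Take $\alpha=\gamma$. Since $|K|$ has no base points, \eqref{eq:inclusion} makes $\omega$ proportional to $\gamma$. But Euler's identity for $p$ gives $\langle\bar\gamma,\omega\rangle=0$, whereas $\langle\bar\gamma,\gamma\rangle\neq0$.

Suppose that $X$ is not hyperelliptic. If $\Delta$ is the divisor of common zeros of $\alpha$ and $\omega$, then
$$ \alpha E_b\cap\omega E_b=H^0(2K-\dv\alpha-\dv\omega+\Delta)\cong H^0(\Delta). $$
There are finitely many effective divisors $\Delta\leq\dv\omega$ of degree at least two. Each imposes at least two conditions on $|K|$, because $K$ is very ample. Hence for a general $\alpha$ in the hypersurface $C$ we have $\deg\Delta\leq1$, and $\alpha E_b+\omega E_b$ has dimension $2g-1$. Now \eqref{eq:inclusion} gives $\dim N\geq g-1$, a contradiction.
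\end{proof}

\begin{corollary}
For every $g\geq2$, the cone of effective divisors on the bundle of lines in $E^\vee$ over $\BM_g$ is not closed.
\end{corollary}

\begin{proof}
The class $\xi$ is rational and nef. If a positive multiple were numerically equivalent to an effective divisor, then over a generically finite cover of $\BM_g$ some $\Sym^mE$ would receive a nonzero map from a numerically trivial line bundle. This contradicts Theorem~\ref{thm:bound}, as $3g-3\geq2g-1$.
\end{proof}

We say that a family is \emph{Hodge generic} if the Mumford--Tate group of a very general fiber is $\operatorname{GSp}_{2g}$. This holds as soon as the family passes through a very general point of $\MM_g$. In that case $G=\Sp(H)$, provided $d>0$.

\begin{theorem}
\label{thm:generic}
The conclusions of Theorem~\ref{thm:bound} hold for every Hodge generic family with $d\geq g+1$.
\end{theorem}

\begin{proof}
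We use the following case of the Ax--Schanuel theorem \cite[Theorem 1.1]{MPT}. Let $S\subset\mathcal A_g$ be an irreducible subvariety and $V$ an irreducible subvariety of the Lagrangian Grassmannian of $H$. If a component of the intersection of $V$ with the preimage of $S$ in Siegel space has dimension greater than $\dim S-\operatorname{codim}V$, then its image lies in a proper weakly special subvariety of $\mathcal A_g$. A proper weakly special subvariety through a Hodge generic point is that point. So such a component, if it contains a Hodge generic point, has dimension zero.

Suppose that $Y_1$ has a null divisor. Choose $b$ very general and $\alpha\in E_b$ general, and put $e=\dim I(\alpha)$. The natural map from the total space of $E$ to $H$ has constant rank $g+e$ near $(b,\alpha)$. Hence
$$ \Sigma=\{b'\text{ near }b:\ \alpha\in E_{b'}\} $$
is a manifold of dimension $d-e\geq1$, whose tangent spaces are the annihilators of the spaces $I(\alpha)$. The Lagrangians containing $\alpha$ form a subvariety of codimension $g$. So the previous paragraph rules out $e<g$, and $\alpha$ is regular along $\Sigma$.

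Here $G_b=\GL(E_b)$, and $\fg^{1,-1}\bar\gamma=E_b$ for every $\gamma\neq0$. Apply Proposition~\ref{prop:key} to each component $C$. It shows that for $u$ tangent to $\Sigma$ at $b'$, the polynomial $c\mapsto dp(b',c)(u)$ vanishes wherever $p(b',\cdot)$ does. The latter polynomial is squarefree and of the same degree, so the former is a scalar multiple of it. Thus $p(b',\cdot)$ is constant along $\Sigma$ up to scale. So is the span $E'\neq0$ of its gradients, and $E'\subset E_{b'}$. As $\alpha$ is general, $E'+\bbC\alpha$ contains a plane. This plane lies in $E_{b'}$ for all $b'\in\Sigma$. The Lagrangians containing it form a subvariety of codimension $2g-1>g$, while $\Sigma$ has codimension $g$ in $B$. This contradicts the first paragraph.
\end{proof}

\begin{remark}
The Ax--Schanuel theorem was used to bound the dimension of Hodge generic compact subvarieties of $\mathcal A_g$ in \cite{GMST}. Our use of it follows the same pattern.
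\end{remark}

\section{Torus coverings}
\label{sec:torus}

Let $Z\subset\PP\HH$ be an irreducible closed subvariety of dimension $d$. Choose a smooth projective variety $B$ with a generically finite morphism onto the closure of $Z$ in the stack $\PP\BHH$. We say that $\eta$ is pseudo-effective on $Z$ if its pullback to $B$ is pseudo-effective. This does not depend on the choice of $B$.

\begin{example}
\label{ex:torus}
Consider the pairs $(X,\omega)$ such that $\omega$ is pulled back from an elliptic curve by a map of given degree. We call an irreducible component of this locus in $\PP\HH$ a \emph{locus of torus coverings}. It has dimension $2g-2$, and its intersection with the principal stratum is a projectivized $\GL_2^+(\RR)$-orbit closure. The elliptic factor of the Jacobian is cut out by a rational idempotent. A multiple of this idempotent extends to an endomorphism of the semiabelian scheme over $B$ \cite[Proposition I.2.7]{FC}. Hence $\OO(-1)$ is a direct summand of $E$ on $B$, and $\eta$ is nef.
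\end{example}

To show that there are no other examples of this dimension, we need two facts on canonical curves.

\begin{lemma}
\label{lem:canonical}
Let $X$ be a nonhyperelliptic curve and $F=H^0(X,K)$.
\begin{enumerate}
\item If $S\subset F$ has codimension at most one and $\omega S\subset\rho F$ for nonzero $\omega,\rho\in F$, then $\omega$ and $\rho$ are proportional.
\item If $U\subset H^0(X,K^2)$ has dimension $g$ and $U\cap\alpha F\neq0$ for general $\alpha\in F$, then $U=\rho F$ for some $\rho\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The base divisor of $S$ has degree at most one. Hence $\dv\rho=\dv\omega+x-y$ for some points $x,y$. They are linearly equivalent, so $x=y$.

(2) The incidence variety in the proof of Lemma~\ref{lem:products} has a component dominating $\PP F$. It is finite over $\PP U$, so by dimension it dominates $\PP U$ too. Thus a general divisor in $U$ contains a general canonical divisor $\dv\alpha$. The latter avoids the base points of $U$, so it is contained in the moving part $M$. Let $\phi\colon X\to\PP^{g-1}$ be the map given by $U$, and let $k$ be its degree onto its image.

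If $k=1$, the monodromy group of the general hyperplane section $M$ is the full symmetric group \cite[Chapter III \S1]{ACGH}. Hence all subdivisors of $M$ of degree $2g-2$ are canonical. Distinct points of $X$ are not linearly equivalent, so $M=\dv\alpha$. The fixed part of $U$ is then a canonical divisor $\dv\rho$, and $U=\rho F$.

Suppose $k\geq2$. The pairs of distinct points with the same image under $\phi$ form a set of dimension one, and each pair imposes two conditions on $|K|$. So the points of a general canonical divisor lie in distinct fibers of $\phi$, each consisting of $k$ points. It follows that $k(2g-2)\leq\deg M\leq4g-4$. Therefore $k=2$, there is no fixed part, and $M=\dv(\alpha\cdot\iota^*\alpha)$ for the covering involution $\iota$. Let $F_\pm$ be the eigenspaces of $\iota$. Then $U$ contains $\alpha_+^2-\alpha_-^2$ for all $\alpha_\pm\in F_\pm$, hence it contains $F_+\cdot F_++F_-\cdot F_-$. By Noether's theorem this is the space of all invariant quadratic differentials. Its dimension is $2g-1-h$, where $h\leq(g+1)/2$ is the genus of $X/\iota$. Since $\dim U=g$, we must have $g=3$ and $h=2$. But a plane quartic lies on no conic, so in that case $F_+\cdot F_++F_-\cdot F_-$ has dimension $4>g$.
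\end{proof}

Recall that the isoperiodic leaf of $(X,\omega)$ is obtained by deforming the pair while keeping the class of $\omega$ in $H^1(X,\bbC)$ constant. It is a connected complex manifold of dimension $2g-3$, up to orbifold points.

\begin{lemma}
\label{lem:leaf}
Let $g\geq3$. If an open subset of the isoperiodic leaf of $(X,\omega)$ projects into an algebraic subvariety of $\MM_g$ of dimension $2g-2$, then $\omega$ is pulled back from an elliptic curve.
\end{lemma}

\begin{proof}
The closure of the whole leaf projects into the subvariety. Let $\Lambda\subset\bbC$ be the closure of the group of periods of $\omega$. If $\Lambda$ is discrete, integration gives the required map $X\to\bbC/\Lambda$. Otherwise we can rescale $\omega$ so that $\Lambda=\bbC$ or $\Lambda=\RR+i\ZZ$. By the classification in \cite{CDF}, the closure of the leaf consists in the first case of all differentials with the same area as $\omega$. In the second case it consists of those with that area whose imaginary part is a primitive integral class. Its projection to $\MM_g$ therefore contains the image of a level set of the Hodge norm of a real cohomology class on Teichm\"uller space. This is a real hypersurface, of dimension $6g-7>4g-4$, a contradiction.
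\end{proof}

\begin{theorem}
\label{thm:numerical}
Let $g\geq3$. Suppose that $Z\subset\PP\HH$ has dimension $d\geq2g-2$ and is generically finite over its image in $\MM_g$. For every ample class $A$ on $B$ we have
$$ \eta\cdot\lambda_g\cdot A^{d-g-1}\leq0, $$
with equality if and only if $Z$ is a locus of torus coverings.
\end{theorem}

\begin{proof}
The inequality, and the equality for torus coverings, follow from Proposition~\ref{prop:inequality} and Example~\ref{ex:torus}. Assume that equality holds. Theorem~\ref{thm:bound} gives $d=2g-2$. By \eqref{eq:N}, $\dim N=g-1$ if $X$ is not hyperelliptic, and $\dim N=1\leq g-2$ otherwise. Let $\omega=\omega_b$ be a local generator of $\OO(-1)$. The null divisor is given by $p(b,c)=\langle c,\omega_b\rangle$. Its gradient is $\omega$, and $C$ is the hyperplane
$$ W=\{\gamma\in E_b:\langle\bar\gamma,\omega\rangle=0\}. $$
Put $R=\{\rho\in E_b:\rho W\subset N\}$. A nonzero $\rho\in R$ satisfies $\rho W=N$ for reasons of dimension, so it divides a fixed nonzero element of $N$. Hence
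\begin{equation}
\label{eq:R}
\dim R\leq1,\qquad\text{and }R=0\text{ if }\dim N\leq g-2.
\end{equation}

We claim that for all $b$ in some nonempty open subset of $B^\circ$, the analytic set
$$ \Sigma_b=\{b'\text{ near }b:\ \omega_b\in E_{b'}\} $$
has codimension at most one at $b$. The condition that $G_b$ preserve $W$ is closed in $b$. So one of the following two cases holds throughout a nonempty open set.

\emph{Case 1: $G_b$ preserves $W$.} Then $\fg^{0,0}$ preserves the line $\bbC\bar\omega$, which is the annihilator of $W$ in $\overline E_b$. By conjugation it preserves $\bbC\omega$. It follows that
$$ V=\bbC\omega\oplus\fg^{-1,1}\omega $$
is $\fg$-invariant. So are $\overline V$ and its symplectic orthogonal complement, and the latter contains $W$. Hence $\langle\theta_u\gamma,\rho\rangle=0$ for all $u$, all $\gamma\in W$ and all $\rho\in\overline V\cap E_b$. In other words $\overline V\cap E_b\subset R$, and \eqref{eq:R} gives $\dim V\leq2$. Since the $E_{b'}$ lie in one $G$-orbit, $V\cap E_{b'}$ is a line for all $b'$ near $b$. The set $\Sigma_b$ is a fiber of the resulting holomorphic map to $\PP V$, so the claim follows.

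\emph{Case 2: $G_b$ does not preserve $W$.} Since $G_b$ is connected, $G_b\cdot W$ contains a dense Zariski open subset of $E_b$. By Lemma~\ref{lem:products}, a general $\alpha\in E_b$ is regular. Consider the vector space
$$ J=\{q\in E_b\cdot E_b:\ q\in\alpha E_b+N\text{ for general }\alpha\in E_b\}\supset N. $$
Let $S\subset E_b$ be spanned by the vectors $\overline{\theta_u\gamma}$, with $u\in T_bB$ and $\gamma\in W$. Its Hermitian orthogonal complement is $R$, so it has codimension at most one. Proposition~\ref{prop:key} gives
\begin{equation}
\label{eq:J}
\omega S\subset J,\qquad dp(b,\bar\gamma)\in[J]\quad\text{for all }\gamma\in W.
\end{equation}
If $q\in J\setminus N$, then $N+\bbC q$ meets $\alpha E_b$ nontrivially for general $\alpha$. By Lemma~\ref{lem:products} this is impossible when $\dim N\leq g-2$. In that case $J=N$ and $S=E_b$, which contradicts $\omega S\subset J$. Hence $X$ is not hyperelliptic and $\dim N=g-1$.

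We show that $J\subset\omega E_b$. If $J=N$, then $J=\omega S$ by dimension. Otherwise Lemma~\ref{lem:canonical}(2) gives $N+\bbC q=\rho_qE_b$ for each $q\in J\setminus N$. Then $N$ is the product of $\rho_q$ with a hyperplane, so Lemma~\ref{lem:canonical}(1) shows that the line $\bbC\rho_q$ does not depend on $q$. Thus $J=\rho_qE_b$. By \eqref{eq:J} and Lemma~\ref{lem:canonical}(1) again, $\rho_q$ is proportional to $\omega$.

In particular $N\subset\omega E_b$, so $[\omega E_b]$ is a line in $T_b^*B$. By \eqref{eq:shift} and \eqref{eq:J}, this line contains $dp(b,c)$ for every $c\in\overline W\oplus E_b$, that is, for every $c$ with $\langle c,\omega\rangle=0$. These covectors span the image of the codifferential of the map $b\mapsto\bbC\omega_b\in\PP H$. So this map has rank at most one on our open set. Its fiber through $b$ lies in $\Sigma_b$, and the claim follows.

In both cases $\Sigma_b$ has dimension at least $2g-3$. The moduli map is an immersion at $b$, so $\Sigma_b$ parameterizes an open subset of the isoperiodic leaf of $(X_b,\omega_b)$. By Lemma~\ref{lem:leaf}, $(X_b,\omega_b)$ is a torus covering. Thus an open subset of $Z$ is covered by the countably many loci of torus coverings. Hence $Z$ is contained in one of them, and equal to it by dimension.
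\end{proof}

We can now answer the question from the introduction.

\begin{theorem}
\label{thm:main}
Let $g\geq2$, and let $Z\subset\PP\HH$ be an irreducible closed subvariety on which $\eta$ is pseudo-effective. Then $\dim Z\leq2g-2$, and this bound is attained. For $g\geq3$ equality holds if and only if $Z$ is a locus of torus coverings. If $Z$ contains a point whose underlying curve is Hodge generic, then $\dim Z\leq g$.
\end{theorem}

\begin{proof}
If $Z\to\MM_g$ had positive-dimensional general fibers, then $B$ would be covered by curves that are contracted in $\BM_g$ but not in $\PP\BHH$. The degree of $\eta$ on these curves is negative, contrary to the hypothesis. So $B$ carries a family in our sense. Apply Theorems~\ref{thm:bound} and~\ref{thm:generic} to the inclusion $\OO(-1)\to E$ to get the two bounds. Example~\ref{ex:torus} shows that the first is attained. If $g\geq3$ and $\dim Z=2g-2$, then Proposition~\ref{prop:inequality} forces equality in Theorem~\ref{thm:numerical}.
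\end{proof}

\section{Weights of Teichm\"uller modular forms}
\label{sec:forms}

For a partition $\rho=(\rho_1\geq\cdots\geq\rho_\ell>0)$ with $1\leq\ell\leq g$, let $S_\rho E$ be the corresponding Schur functor of the Hodge bundle. Its sections over $\BM_g$ are the Teichm\"uller modular forms of weight $\rho$, see \cite{CFG, GK} for constructions in low genus.

\begin{theorem}
\label{thm:weights}
Let $g\geq3$, and consider a family for which $B\to\BM_g$ is surjective.
\begin{enumerate}
\item If $\ell\leq2$, there is no nonzero map from a pseudo-effective line bundle to $S_\rho E$. In particular $H^0(B,S_\rho E)=0$.
\item If $\ell\geq3$, then $H^0(B,S_{m\rho}E)\neq0$ for all large $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
A general fiber $X=X_b$ is not hyperelliptic, $T_b^*B=H^0(X,K^2)$ and $G=\Sp(H)$.

(1) The case $\ell=1$ is part of Theorem~\ref{thm:bound}. For $\ell=2$ we have $S_\rho E\subset\Sym^{\rho_1}E\otimes\Sym^{\rho_2}E$ and $d=3g-3\geq2g$. By Proposition~\ref{prop:inequality} it suffices to exclude a null divisor in $Y_2$.

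Suppose there is one. The linearly dependent pairs have codimension $g-1\geq2$ in $E_b^2$. So a general $\gamma=(\gamma_1,\gamma_2)\in C$ is an independent pair, and $G_b\cdot C$ contains all independent pairs. The gradient $(\omega_1,\omega_2)$ at $\bar\gamma$ is nonzero, say $\omega_1\neq0$. Choose $\varphi\in E_b$ with $\langle\bar\gamma_1,\varphi\rangle=1$ and $\langle\bar\gamma_2,\varphi\rangle=0$. The map $T=\langle\,\cdot\,,\varphi\rangle\varphi$ belongs to $\fg^{1,-1}$. A pair $(\alpha_1,\alpha_2)$ without common zeros is regular. Proposition~\ref{prop:key} therefore shows that
$$ q=\omega_1\varphi\in\alpha_1E_b+\alpha_2E_b $$
for every such pair.

Fix $\alpha_1$ with simple zeros $x_1,\ldots,x_{2g-2}$, none of which is a zero of $q$. Fix also $\beta\in E_b$ vanishing at none of them. Write $q=\alpha_1\varphi_1+\alpha_2\varphi_2$. At the points $x_j$ the form $q\beta/(\alpha_1\alpha_2)$ has the same residues as $\varphi_2\beta/\alpha_1$, which has no other poles. The residue theorem gives, in local coordinates,
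$$ \sum_j\frac{q(x_j)\beta(x_j)}{\alpha_1'(x_j)}\cdot\frac1{\alpha_2(x_j)}=0 $$
for all $\alpha_2$ in a dense open subset of $E_b$. The linear functions $\alpha_2\mapsto\alpha_2(x_j)$ are pairwise nonproportional, since $K$ is very ample. Hence their reciprocals are linearly independent. This is a contradiction, because the coefficients in the sum are nonzero.

(2) Put $\rho_{\ell+1}=0$. Let $Y\to B$ be the bundle of partial flags in $E^\vee$, with one subspace $V_j$ of dimension $j$ for each $j$ such that $\rho_j>\rho_{j+1}$. The line bundle
$$ M=\bigotimes_j(\det V_j^\vee)^{\rho_j-\rho_{j+1}} $$
is nef, and $M^m$ pushes forward to $S_{m\rho}E$. As in Section~\ref{sec:divisors}, the Hodge metric on $M$ has plurisubharmonic weights. Its curvature is positive on the fibers, and its kernel consists of the horizontal lifts of the vectors $u$ with $\theta_u\alpha=0$ for all $\bar\alpha\in V_\ell$.

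We exhibit a point where this kernel is zero, by the classical argument for Noether's theorem. Choose general points $x_1,\ldots,x_{g-2}$ on $X$. Let $\alpha_1,\alpha_2$ span the differentials vanishing at them. By the general position theorem they have no further common zeros, so
$$ \alpha_1E_b+\alpha_2E_b=H^0(2K-x_1-\cdots-x_{g-2}), $$
both sides having dimension $2g-1$. If $\alpha_3$ vanishes at none of the $x_j$, then the elements of $\alpha_3E_b$ take arbitrary values at these points. Hence $\alpha_1E_b+\alpha_2E_b+\alpha_3E_b=T_b^*B$. At a flag with $\bar\alpha_1,\bar\alpha_2,\bar\alpha_3\in V_\ell$ the curvature is therefore positive definite. By Lemma~\ref{lem:rank} with $D=Y$, the nef line bundle $M$ has positive top self-intersection. So it is big, and all its large powers have sections.
\end{proof}

\begin{remark}
Bigness descends under generically finite maps, so both parts apply to $\BM_g$ itself, with $m$ large and divisible in the second part. By contrast, the weight of a nonconstant Siegel modular form of degree $g$ has $g$ positive parts \cite{Freitag}. Thus for $3\leq\ell<g$ the forms in Theorem~\ref{thm:weights}(2) have weights that do not occur on $\mathcal A_g$.
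\end{remark}

\end{document}
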